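\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,enumerate,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{con}[thm]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\lrb}[1]{\left\llbracket #1 \right\rrbracket}
\newcommand{\FoamN}{\mathbf{Foam}_N}
\newcommand{\zip}{\mathsf{z}}
\newcommand{\unzip}{\mathsf{u}}
\newcommand{\idd}{\mathrm{id}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\pr}{\mathrm{pr}}

\title[The flip map is trivial]{A short proof that the flip map on Khovanov--Rozansky homology is trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang proved that the flip map on the equivariant $\gl_N$ complex of a link diagram is chain homotopic to the identity over $\Z$. We give a short proof that applies directly to any diagram and needs no Soergel calculus. It rests on (1) functoriality for a half-twisted band, which lets the flip cobordism act vertex by vertex on the cube of resolutions, and (2) a rigidity theorem for such vertex-wise maps, proved by changing crossings to reach an unlink.
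\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A symmetry in the construction of a homological invariant may carry new information, as conjugation does in Heegaard Floer theory \cite{HM}. Link diagrams have such a symmetry: they can be turned over. This \textit{flip symmetry} was suggested by Viro and used by Lipshitz and Sarkar \cite{LS}. Chen and Yang \cite{CY} showed that it acts trivially on Khovanov homology over $\mathbb F_2$. Yang \cite{Yang} extended the result to equivariant Khovanov--Rozansky homology \cite{KR} over the integers, and applied it to strongly invertible knots. This paper gives a simpler proof of Yang's theorem.

Let $N\ge2$, and write $\lrb{D}$ for the uncolored equivariant $\gl_N$ complex of an oriented link diagram $D$, with integer coefficients. A half turn about an axis in the projection plane carries $D$ to a diagram $D^*$. There are two maps
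\[\rho,\,\eta\colon\lrb{D}\to\lrb{D^*}.\]
The map $\rho$ is induced by the trace of the half turn, while $\eta$ reflects each resolution and inserts a sign; see Section~\ref{sec:flip}. The \textit{flip map} is $\kappa\coloneqq\eta^{-1}\circ\rho$.

\begin{thm}[{\cite[Theorem 1.1]{Yang}}]\label{thm:main}
For every oriented link diagram $D$, we have $\kappa\simeq\idd_{\lrb{D}}$.
\end{thm}

The proof in \cite{Yang} first reduces to braid closures. Explicit fork twist maps are then used to replace $\rho$ by a map $\rho'$ that preserves the \textit{cubical grading}, that is, the decomposition of $\lrb{D}$ into resolutions. Finally, $\rho'$ is compared with $\eta$ on each generator of Soergel calculus. The six-valent and four-valent vertices require long diagrammatic computations.

We keep the division into constructing $\rho'$ and identifying it, but we carry out both steps differently. For the first, we move one half twist across an arbitrary diagram. The standard map between a crossing and its oriented smoothing is induced by a band, so it commutes with this motion up to homotopy. Extending the homotopy by zero produces $\rho'$. A degree argument shows that $\rho'$ commutes strictly with dots.

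For the second step, we do not compute $\rho'$ on any web with a thick edge. We show instead that a chain endomorphism which preserves the cubical and quantum gradings and commutes with dots is determined by its effect on the oriented resolution. Such a map remains a chain map when crossings are changed. Over the field of fractions, the state spaces split according to colorings, and a coloring tells us how to change crossings to obtain an unlink. On the homology of an unlink, the map can only be a scalar. The only Reidemeister map whose formula enters the proof is that of the first move.

The use of half twists, and the observation that a filtered map of homological degree zero preserves the cubical grading, come from \cite{CY}, which was inspired in part by \cite{ATZ}; a related filtration argument appears in \cite{MWW}. The splitting by colorings goes back to Lee \cite{Lee} and Gornik \cite{Gor}, and was used to determine scalars in \cite{Bla,ETW}. Changing crossings between differently colored strands is close in spirit to \cite{BS}. The signs in $\eta$ are due to Yang. We check them in Section~\ref{sec:flip}, so that no result of \cite{CY} or \cite{Yang} is assumed.

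\subsection*{Further directions}
The computations in \cite{Yang} also give a naturality statement for the half twist acting on Soergel bimodules, which our argument does not recover. We also leave open the colored case, where the complex of a crossing has more than two terms.

\subsection*{Organization of the paper}
Section~\ref{sec:bg} collects standard facts about foams, and Section~\ref{sec:flip} defines $\rho$ and $\eta$. We construct $\rho'$ in Section~\ref{sec:cob}. Section~\ref{sec:webs} proves the rigidity theorem and deduces Theorem~\ref{thm:main}.

\section{Background}\label{sec:bg}

Our references are \cite{RW,ETW}, and our conventions match those of \cite{Yang}. The ground ring $R$ is $\Z[X_1,\dots,X_N]$ or its subring of symmetric polynomials, with $\deg X_i=2$. Theorem~\ref{thm:main} for other coefficients follows by extension of scalars. The field $\Bbbk\coloneqq\mathbb Q(X_1,\dots,X_N)$ is flat over $R$.

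\subsubsection*{Foams and state spaces}
A \textit{coloring} $c$ of a foam gives each facet of label $k$ a $k$-element subset of $\{1,\dots,N\}$, so that along each seam one of the three subsets is the disjoint union of the other two. Colorings of webs are defined in the same way. For a colored closed foam $F$, let $F_i$, $F_{ij}$ and $F_{i\cap j}$ be the unions of the facets that carry the color $i$, exactly one of $i,j$, and both of $i,j$, respectively. These are orientable surfaces. The boundary of $F_{i\cap j}$ consists of oriented circles made of seams. Each circle is positive or negative according to the cyclic order of the three facets around it, and $\theta^\pm_{ij}$ counts the circles of each sign. The Robert--Wagner evaluation is
\begin{equation}\label{eq:RW}
\langle F\rangle=\sum_c(-1)^{\sum_i i\chi(F_i)/2+\sum_{i<j}\theta^+_{ij}}\;\frac{P(F,c)}{\prod_{i<j}(X_i-X_j)^{\chi(F_{ij})/2}}\in R,
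\end{equation}
where $P(F,c)$ is the product of the decorations, evaluated on the colors of their facets. In particular, a dot on a facet colored $\{i\}$ contributes $X_i$.

In the category $\FoamN$, a linear combination of foams is zero exactly when all of its closures evaluate to zero. The state space of a closed web $\Gamma$ is $\lrb{\Gamma}\coloneqq\operatorname{Hom}_{\FoamN}(\emptyset,\Gamma)$. It is torsion-free over $R$ by construction. We write $\xi_p$ for the operator that adds a dot at a point $p$ of a $1$-labeled edge; it has quantum degree $2$. If $U$ consists of $l$ disjoint $1$-labeled circles, then
\begin{equation}\label{eq:circles}
\lrb{U}\cong q^{l(1-N)}\bigotimes_{k=1}^l R[\xi_k]\Big/\prod_{i=1}^N(\xi_k-X_i),
\end{equation}
with $1$ corresponding to a union $F_U$ of disjoint undotted disks.

\subsubsection*{Link homology}
A crossing $\sigma^\pm$ has two resolutions, the oriented smoothing $\sigma^o$ and the web $\sigma^t$ with one thick ($2$-labeled) edge. They are related by the zip $\zip\colon\sigma^o\to\sigma^t$ and the unzip $\unzip\colon\sigma^t\to\sigma^o$. We set
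\[\lrb{\sigma^+}\coloneqq\big(q^N\sigma^t\xrightarrow{\ \unzip\ }q^{N-1}\sigma^o\big),\qquad
\lrb{\sigma^-}\coloneqq\big(q^{1-N}\sigma^o\xrightarrow{\ \zip\ }q^{-N}\sigma^t\big),\]
with $\sigma^o$ in homological degree $0$. In both cases the source is the $0$-resolution and the target is the $1$-resolution. The complex of a tangle diagram is the planar composition of the complexes of its crossings, with Koszul signs. For a link diagram $D$ with $n$ crossings, $n_+$ of them positive, it is the direct sum of shifted state spaces $\lrb{D_v}$ over $v\in\{0,1\}^n$, and $\lrb{D_v}$ lies in homological degree $|v|-n_+$. The vertex $o$ at which every crossing is smoothed is the \textit{oriented resolution}. Other orderings of the crossings, or other sign conventions for the cube, give complexes identified by a sign on each $\lrb{D_v}$. These signs are the same for $D$ and $D^*$, so they do not affect Theorem~\ref{thm:main}.

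\subsubsection*{Functoriality}
A movie of oriented tangle diagrams induces a chain map, compatibly with planar composition. Morse moves act by cup, cap and saddle foams, and Reidemeister moves act by homotopy equivalences of bidegree $(0,0)$. The following is our main input.

\begin{thm}[{\cite[Theorem 4.5; Remark 4.8 for $\Z$ coefficients]{ETW}}]\label{thm:functoriality}
Movies that represent tangle cobordisms isotopic relative to the boundary induce homotopic chain maps.
\end{thm}

\begin{lem}\label{lem:natural}
Let $\Phi_t$ be an ambient isotopy that starts at the identity, either of $\RR^3$ or of a slab with its boundary fixed. Let $g_T\colon\lrb{T}\to\lrb{\Phi_1(T)}$ be induced by the trace of a tangle $T$. For any cobordism $\Sigma\colon T\to T'$, we have $g_{T'}\circ\lrb{\Sigma}\simeq\lrb{\Phi_1(\Sigma)}\circ g_T$.
\end{lem}

\begin{proof}
Take $\Sigma$ to be a product near its ends. Both composite cobordisms have the form $\{(\Phi_{\lambda(t)}(p),t)\mid(p,t)\in\Sigma\}$ for some $\lambda\colon[0,1]\to[0,1]$ with $\lambda(0)=0$ and $\lambda(1)=1$. Interpolate linearly between the two functions $\lambda$ and apply Theorem~\ref{thm:functoriality}.
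\end{proof}

\subsubsection*{Dots}
An \textit{edge} of $D$ is an arc between consecutive crossings, or a component without crossings. A dot on an edge $e$ gives a chain map $\xi_e$ of $\lrb{D}$ that preserves each $\lrb{D_v}$. At a crossing with both strands pointing up, let $a,b$ be the incoming edges and $a',b'$ the outgoing edges, each pair listed from left to right. The next lemma is standard, cf.\ \cite[Proposition 3.1]{Ras}.

\begin{lem}\label{lem:dots}
There is a sign $\varepsilon$ such that both $\unzip\zip$ and $\zip\unzip$ are equal to $\varepsilon(\xi_a-\xi_{b'})=\varepsilon(\xi_{a'}-\xi_b)$. Consequently, the dots on the two sides of a crossing along either strand are homotopic, by a homotopy supported at that crossing.
\end{lem}

\begin{proof}
The identity $\xi_a+\xi_b=\xi_{a'}+\xi_{b'}$ holds term by term in \eqref{eq:RW}. Now close up one of the composites and the corresponding identity foam in the same way. Colorings of the composite correspond to those colorings of the identity foam in which $a,a'$ have a color $i$ and $b,b'$ have a color $j\ne i$. On the other colorings, $\xi_a-\xi_{b'}$ vanishes. Passing from the identity to the composite lowers $\chi(F_{ij})$ by $2$ and preserves the other Euler characteristics in \eqref{eq:RW}. It also changes the number of circles in $\partial F_{i\cap j}$ by one, through a birth for $\unzip\zip$ and an oriented saddle for $\zip\unzip$. These circles are positive in exactly one of the cases $i<j$ and $i>j$, the same one for both composites. So each term is multiplied by $\varepsilon(X_i-X_j)$. For the last assertion, the homotopy is $\pm\zip$ on $\lrb{\sigma^+}$ and $\pm\unzip$ on $\lrb{\sigma^-}$.
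\end{proof}

\begin{lem}\label{lem:unlink}
Let $D$ be any diagram of an unlink. An $R$-linear endomorphism of $H(\lrb{D})$ that has bidegree $(0,0)$ and commutes with dots is multiplication by an integer.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:dots}, the action of a dot on homology depends only on its component. A dot can thus be moved away from any Reidemeister move, so Reidemeister maps commute with dots on homology. By \eqref{eq:circles}, $H(\lrb{D})$ is therefore generated by one homogeneous element over the ring $R[\xi_1,\dots,\xi_l]$. The degree zero part of this ring is $\Z$.
\end{proof}

\section{The flip symmetry}\label{sec:flip}

Place $D$ in the $xy$-plane and take the $x$-axis as the axis of rotation, in either direction. The \textit{flip cobordism} is the trace of the rotation through the angles $t\pi$, $t\in[0,1]$, and $\rho\colon\lrb{D}\to\lrb{D^*}$ is the map it induces. Corresponding crossings of $D$ and $D^*$ have the same sign, and $(D^*)_v=(D_v)^*$. Here the star on a web, an edge or a foam denotes reflection in the $xz$-plane.

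We recall the definition of $\eta$ from \cite[Section 3]{Yang}. For a web or foam $\Sigma$, let $\Sigma_{\ge k}$ be the closure of the union of its edges or facets of label at least $k$, and put
\[\omega(\Sigma)\coloneqq\sum_{k\ge1}(k-1)\,\chi(\Sigma_{\ge k}).\]
This is an Euler characteristic in which a cell has weight $\binom{m}{2}$, where $m$ is the largest adjacent label. Let $n_-(v)$ be the number of negative crossings that are $1$-resolved at $v$. For a foam $F\colon\emptyset\to D_v$, define
\[\eta([F])\coloneqq(-1)^{n_-(v)+\omega(F)}[F^*].\]

\begin{lem}\label{lem:eta}
The map $\eta$ is a well-defined isomorphism of complexes. It preserves the cubical and quantum gradings, and satisfies $\eta\,\xi_e=\xi_{e^*}\eta$ and $\eta([F_{D_o}])=[F_{D_o}^*]$.
\end{lem}

\begin{proof}
Reflecting a colored closed foam $F$ exchanges $\theta^+_{ij}$ with $\theta^-_{ij}$ and changes nothing else in \eqref{eq:RW}. The orientable surface $F_{i\cap j}$ has $\theta^+_{ij}+\theta^-_{ij}$ boundary circles, so this number has the parity of $\chi(F_{i\cap j})$. Counting cells gives $\sum_{i<j}\chi(F_{i\cap j})=\omega(F)$. Hence $\langle F^*\rangle=(-1)^{\omega(F)}\langle F\rangle$. For $F\colon\emptyset\to\Gamma$ and $G\colon\Gamma\to\emptyset$, additivity of $\chi$ now gives
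\[(-1)^{\omega(F)}\langle G^*\circ F^*\rangle=(-1)^{\omega(G)-\omega(\Gamma)}\langle G\circ F\rangle.\]
The sign on the right is independent of $F$, so $\eta$ is well-defined. The same formula for $D^*$ defines its inverse. Composing $F$ with a zip raises $\omega(F)$ by one, while an unzip or a dot leaves it unchanged. The zips in the differential are exactly the edge maps that change $n_-(v)$, so $\eta$ is a chain map. The remaining claims follow from the definition, since $n_-(o)=\omega(F_{D_o})=0$.
\end{proof}

\section{The flip cobordism}\label{sec:cob}

We show that $\rho$ has a representative with the properties listed in Lemma~\ref{lem:eta}.

\begin{thm}\label{thm:diagonal}
The map $\rho$ is homotopic to a chain map $\rho'$ of bidegree $(0,0)$ such that
\begin{enumerate}[(1)]
\item $\rho'$ preserves the cubical grading;
\item $\rho'\xi_e=\xi_{e^*}\rho'$ for every edge $e$ of $D$;
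\item $\rho'([F_{D_o}])=[F_{D_o}^*]$.
\end{enumerate}
\end{thm}

Forgetting quantum shifts, we have an inclusion and a projection of complexes
\[\inc\colon\lrb{\sigma^o}\to\lrb{\sigma^+},\qquad\pr\colon\lrb{\sigma^-}\to\lrb{\sigma^o}.\]
Both come from cobordisms. A \textit{band movie} $\sigma^o\to\sigma^+$ creates a positive kink on one of the two arcs, facing the other arc, and then joins the loop of the kink to the other arc by a saddle. A band movie $\sigma^-\to\sigma^o$ is the reverse of the same procedure with a negative kink. In each case there are two band movies, one for each arc, and the flip exchanges them.

\begin{lem}\label{lem:band}
There are signs $\varepsilon_\pm$ such that both band movies $\sigma^o\to\sigma^+$ induce $\varepsilon_+\inc$, and both band movies $\sigma^-\to\sigma^o$ induce $\varepsilon_-\pr$, up to homotopy.
\end{lem}

\begin{proof}
The Reidemeister I map that creates a positive kink is $\pm$ a cup foam into the smoothing of the kink, cf.\ \cite[Section 3.3]{MWW}. Indeed, its only component is a morphism of degree $1-N$ from an arc to the union of an arc and a circle. By \eqref{eq:circles} this is an integer multiple of the cup, and the integer is $\pm1$ because the map is a homotopy equivalence. The saddle cancels the cup, so the band movie induces $\pm\inc$. Dually, removing a negative kink gives $\pm$ a cap, and the band movie induces $\pm\pr$.

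The two band movies for a given crossing both attach the half-twisted band between the two arcs, and are isotopic relative to the boundary. This is a Carter--Saito movie move, numbered MM13 in \cite{BN}. By Theorem~\ref{thm:functoriality}, the same sign serves for both.
\end{proof}

Next we cut the flip cobordism into steps, each of which involves at most one crossing of $D$. By Lemma~\ref{lem:natural}, the statement of Theorem~\ref{thm:diagonal} is unaffected by planar isotopies of $D$.

\begin{con}\label{con:twist}
After a planar isotopy, choose disjoint thin vertical strips $C_0,\dots,C_m$, ordered from left to right, as follows. The diagram $D$ lies between $C_0$ and $C_m$ and meets the strips in horizontal segments. Every edge of $D$ meets some strip. The part $T_j$ of $D$ between $C_{j-1}$ and $C_j$ has at most one crossing. Lift $D$ to a link $K$ whose segments over each strip are parallel to the $x$-axis, with no three of them coplanar.

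For a smooth function $\alpha\colon\RR\to\RR$, let $\Psi_\alpha$ rotate each plane $\{x\}\times\RR^2$ about the $x$-axis by the angle $\alpha(x)$. Choose $\alpha_j$ equal to $\pi$ to the left of $C_j$, equal to $0$ to its right, and with negative derivative in its interior. Then $\Psi_{\alpha_j}(K)$ has the diagram
\[D^{(j)}=T_1^*\cdots T_j^*\;\Delta_j\;T_{j+1}\cdots T_m,\]
where $\Delta_j$ is a half twist on the strands in $C_j$. In particular, $D^{(0)}=D$ and $D^{(m)}=D^*$.

The linear path from $\alpha_{j-1}$ to $\alpha_j$ gives an isotopy supported in the slab from $C_{j-1}$ to $C_j$. It carries the tangle $\Delta_{j-1}T_j$ to $T_j^*\Delta_j$, and between the two strips it is the rigid half turn. Let
\[g_j\colon\lrb{\Delta_{j-1}T_j}\to\lrb{T_j^*\Delta_j}\]
be the induced map. The space of functions $\alpha$ is convex, so the concatenation of these $m$ paths is homotopic, relative to its endpoints, to the linear path from $\alpha_0$ to $\alpha_m$. Hence the $m$ steps compose to the flip cobordism, up to isotopy relative to the boundary.
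\end{con}

Let $T_j^o$ be $T_j$ with its crossing, if any, smoothed. Applying the same construction to $D_o$ gives maps $g_j^o\colon\lrb{\Delta_{j-1}T_j^o}\to\lrb{(T_j^o)^*\Delta_j}$. If $T_j$ has no crossing, we take $g_j^o=g_j$.

\begin{prop}\label{prop:local}
Suppose that $T_j$ has a crossing. Then $g_j$ is homotopic to a chain map $g_j'$ of bidegree $(0,0)$ that has no component from the $1$-resolution of this crossing to the $0$-resolution, and whose component between the smoothings is $g_j^o$.
\end{prop}

\begin{proof}
Suppose the crossing is positive. The $j$-th isotopy rotates a ball around it rigidly, so it carries a band movie to a band movie. By Lemmas~\ref{lem:natural} and~\ref{lem:band}, after canceling $\varepsilon_+$, the square
\[\begin{tikzcd}
\lrb{\Delta_{j-1}T_j^o}\arrow[r,"g_j^o"]\arrow[d,"\inc"']&\lrb{(T_j^o)^*\Delta_j}\arrow[d,"\inc"]\\
\lrb{\Delta_{j-1}T_j}\arrow[r,"g_j"]&\lrb{T_j^*\Delta_j}
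\end{tikzcd}\]
commutes up to homotopy. Write $\inc\circ g_j^o-g_j\circ\inc=dh+hd$ with $h$ homogeneous. Extend $h$ by zero on the thick resolution to a map $\tilde h$ with $\tilde h\circ\inc=h$, and set
\[g_j'\coloneqq g_j+d\tilde h+\tilde hd.\]
Then $g_j'\circ\inc=\inc\circ g_j^o$. This is the claim, since the smoothing is the $1$-resolution.

For a negative crossing we obtain $g_j^o\circ\pr-\pr\circ g_j=dh+hd$ in the same way. Let $\tilde h$ be $h$ followed by the inclusion of the smoothing as a graded summand, so that $\pr\circ\tilde h=h$. The same formula defines $g_j'$, and $\pr\circ g_j'=g_j^o\circ\pr$. This is again the claim, since the $1$-resolution is now the kernel of $\pr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diagonal}]
Put $g_j'=g_j$ if $T_j$ has no crossing. Let $G_j\colon\lrb{D^{(j-1)}}\to\lrb{D^{(j)}}$ be the planar composition of $g_j'$ with identity maps, and set $\rho'\coloneqq G_m\cdots G_1$. By Construction~\ref{con:twist} and Theorem~\ref{thm:functoriality}, $\rho'\simeq\rho$.

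Each $\lrb{D^{(j)}}$ is graded by $v\in\{0,1\}^n$, the resolution of the $n$ crossings outside $\Delta_j$. Call a map \textit{filtered} if its component from $v$ to $w$ vanishes unless $v\le w$ in every coordinate. Each $G_j$ is filtered by Proposition~\ref{prop:local}, and hence so is $\rho'$. On $\lrb{D}$ and $\lrb{D^*}$ the homological degree is $|v|-n_+$. Therefore a filtered map $\lrb{D}\to\lrb{D^*}$ of homological degree $0$ preserves the cubical grading, and one of homological degree $-1$ is zero. The first fact proves (1).

For (2), choose a segment in which $e$ meets a strip $C_j$. Let $p$ and $p'$ be the right and left ends of the corresponding strand of $\Delta_j$. The maps $G_1,\dots,G_j$ are supported to the left of $p$ and commute with $\xi_p$, which is $\xi_e$ on $\lrb{D}$. The maps $G_{j+1},\dots,G_m$ are supported to the right of $p'$ and commute with $\xi_{p'}$, which is $\xi_{e^*}$ on $\lrb{D^*}$. On $\lrb{D^{(j)}}$, Lemma~\ref{lem:dots} gives $\xi_p-\xi_{p'}=dh+hd$ with $h$ supported in $\Delta_j$. Thus
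\[\rho'\xi_e-\xi_{e^*}\rho'=dh'+h'd,\qquad h'\coloneqq G_m\cdots G_{j+1}\,h\,G_j\cdots G_1.\]
Since $h$ preserves $v$, the map $h'$ is filtered. It has homological degree $-1$, so it vanishes.

For (3), note that the $G_j$ are filtered, so the component of $\rho'$ from $o$ to $o$ is the composite of their components from $o$ to $o$. These are the maps $g_j^o$, extended by identities. The composite is therefore induced by the flip cobordism of $D_o$. Apply Lemma~\ref{lem:natural} to the rigid rotation and to $F_{D_o}$, viewed as a movie of births from the empty link. The rotated movie is $F_{D_o}^*$. As $\lrb{D_o^*}$ is concentrated in one homological degree, we obtain $\rho'([F_{D_o}])=[F_{D_o}^*]$.
\end{proof}

\section{Planar webs}\label{sec:webs}

It remains to see that the three properties in Theorem~\ref{thm:diagonal} determine $\rho'$ on every web in the cube of resolutions.

\begin{thm}\label{thm:rigid}
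Let $f\colon\lrb{D}\to\lrb{D}$ be an $R$-linear chain map that preserves the cubical and quantum gradings and commutes with every $\xi_e$. If $f$ is the identity on $\lrb{D_o}$, then $f=\idd$.
\end{thm}

For a set $S$ of crossings of $D$, let $\Gamma_S$ be the resolution that is thick exactly at $S$. This notation ignores the signs of the crossings, and $\Gamma_\emptyset=D_o$. Let $E$ be the set of edges of $D$. A coloring of $\Gamma_S$ is the same as a function $c\colon E\to\{1,\dots,N\}$ such that
\begin{equation}\label{eq:coloring}
\begin{aligned}
&c(a)=c(a')\ \text{ and }\ c(b)=c(b')&&\text{at each crossing outside }S,\\
&c(a)\ne c(b)\ \text{ and }\ \{c(a),c(b)\}=\{c(a'),c(b')\}&&\text{at each crossing in }S.
\end{aligned}
\end{equation}
By \eqref{eq:RW}, a polynomial in the $\xi_e$ acts as zero on $\lrb{\Gamma_S}$ if it vanishes under $\xi_e\mapsto X_{c(e)}$ for every coloring $c$ of $\Gamma_S$. In particular, $\prod_i(\xi_e-X_i)=0$. The commuting operators $\xi_e$ are thus simultaneously diagonalizable over $\Bbbk$, and
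\[\lrb{\Gamma_S}\otimes_R\Bbbk=\bigoplus_{c\colon E\to\{1,\dots,N\}}M_{S,c},\]
where $\xi_e$ acts on $M_{S,c}$ by $X_{c(e)}$. The projector onto $M_{S,c}$ is a multiple of $\prod_e\prod_{i\ne c(e)}(\xi_e-X_i)$, so $M_{S,c}=0$ unless $c$ satisfies \eqref{eq:coloring}. Zips, unzips and $f$ all commute with dots, and hence preserve $c$. Since $\lrb{\Gamma_S}$ is torsion-free, identities between these maps can be checked on the spaces $M_{S,c}$.

\begin{lem}\label{lem:both}
For any crossing $s\notin S$, the map $f$ commutes with both the zip $\lrb{\Gamma_S}\to\lrb{\Gamma_{S\cup\{s\}}}$ and the unzip $\lrb{\Gamma_{S\cup\{s\}}}\to\lrb{\Gamma_S}$.
\end{lem}

\begin{proof}
One of the two is a component of the differential up to sign, so $f$ commutes with it. Fix $c$. If $M_{S,c}$ or $M_{S\cup\{s\},c}$ is zero, there is nothing to check. Otherwise $c$ satisfies both lines of \eqref{eq:coloring} at $s$, so $c(a)\ne c(b')$. By Lemma~\ref{lem:dots}, the zip and the unzip are then inverse to each other on these two spaces, up to the nonzero scalar $\varepsilon(X_{c(a)}-X_{c(b')})$. So $f$ commutes with the other one as well.
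\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We prove that $f=\idd$ on $M_{S,c}$ by induction on $|S|$. We may assume that $c$ is a coloring of $\Gamma_S$.

Suppose first that $c(a)\ne c(b')$ at some $s\in S$. By Lemma~\ref{lem:dots}, the unzip embeds $M_{S,c}$ in $M_{S\setminus\{s\},c}$. It commutes with $f$ by Lemma~\ref{lem:both}, so the induction hypothesis applies.

Otherwise $c(a)=c(b')\ne c(b)=c(a')$ at every crossing in $S$. Form a new diagram $D'$ from $D$ by smoothing the crossings outside $S$, and letting the strand of larger color pass over at each crossing in $S$. Then $c$ is constant on each component of $D'$, and the components of any one color form a crossingless diagram. Placing the color $i$ at height $i$ shows that $D'$ is a diagram of an unlink.

The resolutions of $D'$ are the webs $\Gamma_{S'}$ with $S'\subseteq S$, and its differential consists of signed zips and unzips. By Lemma~\ref{lem:both}, $f$ defines a chain endomorphism of $\lrb{D'}$, which has bidegree $(0,0)$ and commutes with dots. By Lemma~\ref{lem:unlink}, it acts on $H(\lrb{D'})$ as an integer $k$. It then also acts as $k$ on $H(\lrb{D'}\otimes_R\Bbbk)=H(\lrb{D'})\otimes_R\Bbbk$.

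The complex $\lrb{D'}\otimes_R\Bbbk$ is the direct sum of its simultaneous eigenspaces for the dots. We look at two of them.
\begin{itemize}
\item The function $c$ is not a coloring of $\Gamma_{S'}$ for any $S'\subsetneq S$. Its eigenspace is therefore $M_{S,c}$ alone.
\item The constant function $\mathbf 1$ is not a coloring of $\Gamma_{S'}$ for any $S'\ne\emptyset$. Its eigenspace is therefore $M_{\emptyset,\mathbf 1}$ alone, which is nonzero by \eqref{eq:circles}.
\end{itemize}
Each of these subcomplexes lies in a single homological degree, so it is a direct summand of the homology, and $f$ acts on it as $k$. By hypothesis $f=\idd$ on $M_{\emptyset,\mathbf 1}$. Hence $k=1$, and $f=\idd$ on $M_{S,c}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\coloneqq\eta^{-1}\circ\rho'$, with $\rho'$ as in Theorem~\ref{thm:diagonal}. By that theorem and Lemma~\ref{lem:eta}, $f$ preserves the cubical and quantum gradings, commutes with dots, and fixes $[F_{D_o}]$. This class generates $\lrb{D_o}$ over $R$ and the dots, so $f$ is the identity on $\lrb{D_o}$. Theorem~\ref{thm:rigid} gives $f=\idd$, and therefore $\kappa=\eta^{-1}\circ\rho\simeq f=\idd$.
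\end{proof}

\end{document}
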